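\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\Yam}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The CR Yamabe constant and nonexistence of minimizers on all
  Rossi spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $Z$ be the $SU(2)$-invariant vector field that spans the standard
  CR structure of $S^3$. For $0<|t|<1$ we consider the Rossi sphere
  $S^3_t$, whose CR structure is spanned by $Z+t\bar Z$. These manifolds
  are homogeneous and cannot be embedded in any $\C^N$.

  Cheng, Malchiodi and Yang \cite{CMY23} discovered that the CR Yamabe
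  functional of $S^3_t$ has no minimizer when $t$ is sufficiently small.
  Their proof is a perturbation argument around the standard sphere.

  Here we settle the problem in the whole range of the parameter. We
  prove that for \emph{every} $0<|t|<1$ the CR Yamabe constant of $S^3_t$
  equals that of the standard sphere and is \emph{not} attained. As a
  consequence, the sharp Sobolev inequality of Jerison and Lee on $S^3$
  holds in a stronger, multiplicative form, with the same constant and
  the same extremals.
\end{abstract}

\section{Introduction}
This paper determines the CR Yamabe constant of every Rossi sphere and
shows that no contact form realizes it. No closeness to the standard CR
structure is assumed.

\subsection{Mathematical formulation and geometric background}
On the unit sphere $S^3=\{w=(w_1,w_2)\in\C^2:|w|=1\}$ set
\[
Z=\bar w_1\frac{\partial}{\partial w_2}
 -\bar w_2\frac{\partial}{\partial w_1},\qquad
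X=Z+\bar Z,\qquad Y=i(Z-\bar Z).
\]
All integrals and norms on $S^3$ refer to the uniform probability
measure. The real vector fields $X$, $Y$ are divergence free and
$SU(2)$-invariant. Let $\FS$ be the Folland--Stein space of real
functions with $u,Xu,Yu\in L^2$; it embeds in $L^4$. Put
\[
I_X[u]=\int\Bigl((Xu)^2+\frac12u^2\Bigr),\qquad
I_Y[u]=\int\Bigl((Yu)^2+\frac12u^2\Bigr).
\]
For $a>0$ consider the minimization problem
\begin{equation}\label{P}
E_a[u]=aI_X[u]+a^{-1}I_Y[u]\to\inf,\qquad u\in\FS,\quad \|u\|_4=1,
\end{equation}
and denote the infimum by $m_a$.

Problem \eqref{P} comes from CR geometry. The CR Yamabe constant of a
closed strictly pseudoconvex CR three-manifold $\mathcal M$ is
\[
\Yam(\mathcal M)=\inf_\theta
\frac{\int_{\mathcal M}R_\theta\,\theta\wedge d\theta}
     {\bigl(\int_{\mathcal M}\theta\wedge d\theta\bigr)^{1/2}},
\]
where $\theta$ runs over the compatible contact forms and $R_\theta$ is
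the Webster curvature. A minimizer has constant curvature. Under a change
of contact form,
$R_{u^2\theta}=u^{-3}(-4\Delta_b+R_\theta)u$, where $\Delta_b$ is the
sub-Laplacian.

For $|t|<1$ let $S^3_t$ be $S^3$ with the CR structure spanned by
$Z+t\bar Z$. Thus $S^3_0$ is the standard sphere. For $t\ne0$ one obtains
the Rossi spheres \cite{Rossi}, the basic examples of nonembeddable CR
manifolds \cite[\S12.4]{CS}. The standard contact form $\theta$ has volume
$4\pi^2$, and on $S^3_t$ it satisfies
\[
-4\Delta_b+R_\theta=a(1-2X^2)+a^{-1}(1-2Y^2),\qquad a=\frac{1+t}{1-t};
\]
see \cite[\S2.2]{CMY23}, where the parameter is $t/\sqrt{1-t^2}$. Hence
\[
\Yam(S^3_t)=4\pi m_a ,
\]
and minimizing contact forms correspond to minimizers of \eqref{P}. The
map $(w_1,w_2)\mapsto(iw_1,w_2)$ exchanges $I_X$ and $I_Y$, so the problems
for $a$ and $1/a$ are equivalent.

\subsection{Existing results}
We mention only the work that bears on the existence of minimizers in
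dimension three. A recent survey is \cite{Cheng}.

Jerison and Lee proved that $\Yam(\mathcal M)\le\Yam(S^3_0)$ and that a
minimizer exists when the inequality is strict \cite{JL87}. They also
computed $\Yam(S^3_0)$ and found all minimizers on the standard sphere
\cite{JL88}. Frank and Lieb \cite{FL} later gave a short proof of this
classification. Gamara \cite{Gamara} showed that a contact form of
constant Webster curvature always exists in dimension three. Her method
is topological and does not produce a minimizer.

For embeddable manifolds the picture is the same as in Riemannian
geometry. The positive mass theorem of Cheng, Malchiodi and Yang
\cite{CMY17}, together with Takeuchi's theorem on the nonnegativity of the
CR Paneitz operator \cite{Takeuchi}, gives strict inequality unless
$\mathcal M$ is the standard sphere. A minimizer therefore exists.

Without embeddability this fails, as the following result shows.

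\begin{thm}[\cite{CMY23}]\label{small}
There is $t_0>0$ such that, for $0<|t|<t_0$, one has
$\Yam(S^3_t)=\Yam(S^3_0)$ and the infimum is not attained.
\end{thm}

Small Rossi deformations have since been used to produce noncompact sets
of solutions of the CR Yamabe equation \cite{AP} and a CR Yamabe flow that
does not converge \cite{AHP}. The relation between embeddability and the
second variation of the total Webster curvature at the standard sphere is
studied in \cite{ACMY}.

The proof of Theorem \ref{small} uses that, for small $t$, a minimizer
would be close to a Jerison--Lee extremal. A Lyapunov--Schmidt reduction
and an expansion to order $t^2$ then apply. This gives no explicit value
of $t_0$. For larger $t$ there is no such a priori description of a
minimizer. Information on the mass would not be enough either, since the
mass governs only highly concentrated functions. To our knowledge, the
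value of $\Yam(S^3_t)$ and the existence of minimizers were undecided
outside the perturbative range.

\subsection{Main result and outline of the proof}
We prove that minimizers do not reappear at any value of the parameter.

\begin{thm}\label{main}
For every $a>0$ with $a\ne1$ we have $m_a=1$, and the infimum in \eqref{P}
is not attained. Consequently, for every $0<|t|<1$ we have
$\Yam(S^3_t)=\Yam(S^3_0)=4\pi$, and $S^3_t$ has no minimizing contact form.
\end{thm}

The Jerison--Lee inequality reads $I_X[u]+I_Y[u]\ge\|u\|_4^2$. Since
Theorem \ref{main} covers all $a$, the arithmetic mean can be replaced by
the geometric mean.

\begin{cor}\label{product}
Every $u\in\FS$ satisfies
\[
\bigl(2\|Xu\|_2^2+\|u\|_2^2\bigr)\bigl(2\|Yu\|_2^2+\|u\|_2^2\bigr)
\ge\|u\|_4^4 .
\]
Equality holds exactly for the functions
\begin{equation}\label{bubble}
u(w)=\frac{c}{|1-b_1w_1-b_2w_2|},\qquad
c\in\mathbb R,\quad b\in\C^2,\quad |b|<1 .
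\end{equation}
\end{cor}

The proof of Theorem \ref{main} is by contradiction and does not use
Theorem \ref{small}. If the theorem fails, then varying $a$ as well as $u$
produces a minimizer with $a>1$ and $aI_X[u]\le a^{-1}I_Y[u]$.

We test the second variation at $u$ with the coordinates of a map
$F:S^3\to S^3$ whose mean with respect to $u^4$ is zero. This device goes
back to Hersch \cite{Hersch}. It was used to exclude minimizers of a
critical problem by Druet \cite{Druet}, and on the standard CR sphere by
Frank and Lieb \cite{FL}. In those works $F$ is conformal or CR. Our maps,
constructed in Section \ref{maps}, are not CR maps of $S^3_t$. Each is a
normalized real linear map followed by an automorphism of the standard
sphere.

In Section \ref{reduction} we reduce the theorem to an inequality for a
quadratic functional. In Section \ref{estimate} we prove this inequality
by completing a square with an explicit vector field. The elementary
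estimates needed at the end are verified in the Appendix. All decimal
numbers in the paper are exact.

\section{Preliminary results}
We need the two theorems of Jerison and Lee in the following form.

\begin{prop}[\cite{JL87}]\label{exist}
For every $a>0$ we have $0<m_a\le1$. If $m_a<1$, then $m_a$ is attained.
\end{prop}

\begin{prop}[\cite{JL88}; see also \cite{FL}]\label{JL}
We have $E_1[u]\ge\|u\|_4^2$ for all $u\in\FS$, with equality exactly for
the functions \eqref{bubble}. In particular, $m_1=1$.
\end{prop}

The next statement is the second variation inequality used in \cite{FL}.

\begin{prop}\label{second}
Let $u$ be a minimizer of \eqref{P}, and let $F:S^3\to S^3\subset\C^2$ be
a smooth map with $\int Fu^4=0$. Then
\[
E_a[u]\le\frac12\int\bigl(a|XF|^2+a^{-1}|YF|^2\bigr)u^2 .
\]
\end{prop}

\begin{proof}
Let $f$ be smooth and real with $\int fu^4=0$. The second variation in the
direction $fu$ gives $E_a[fu]\ge3m_a\int f^2u^4$. Testing the
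Euler--Lagrange equation with $f^2u$ gives
\[
E_a[fu]=m_a\int f^2u^4+\int\bigl(a(Xf)^2+a^{-1}(Yf)^2\bigr)u^2 .
\]
Combine the two relations and sum over the four real coordinates of $F$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Suppose that the theorem is false. By Proposition \ref{exist} and the
symmetry $a\leftrightarrow1/a$, there are $a_1>1$ and $u_1\in\FS$ with
$\|u_1\|_4=1$ and $E_{a_1}[u_1]\le1$.

The function $a\mapsto m_a$ is continuous, because
$|\log(m_a/m_{a'})|\le|\log(a/a')|$. If it is identically $1$ on
$[1,a_1]$, take $a=a_1$ and $u=u_1$. Otherwise let $a$ be a point where it
is smallest on $[1,a_1]$. Then $m_a<1$, so $a>1$, and Proposition
\ref{exist} provides a minimizer $u$. In both cases
\[
E_{a'}[u]\ge m_{a'}\ge m_a=E_a[u]\qquad\text{for }1\le a'\le a .
\]
Differentiating at $a'=a$, we find that $a>1$ and the minimizer $u$ of
\eqref{P} satisfy
\begin{equation}\label{sign}
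aI_X[u]\le a^{-1}I_Y[u].
\end{equation}
We shall derive the opposite strict inequality.

\subsection{A family of test maps}\label{maps}
For $0\le r\le1$ and $0<\sigma<1/(1+r)$ set
\[
\e=1-r,\quad \nu=\sigma(1-r^2),\quad
A=(1+\sigma)^2-\sigma^2r^2,\quad B=(1-\sigma)^2-\sigma^2r^2 .
\]
Then $A,B>0$ and $0\le\nu<1$. Let
\[
\lambda_1=\Bigl(\frac{1+\sigma-\sigma r}{1+\sigma+\sigma r}\Bigr)^{1/2},
\qquad
\lambda_2=\Bigl(\frac{1-\sigma+\sigma r}{1-\sigma-\sigma r}\Bigr)^{1/2},
\]
and define functions on $S^3$ by
\[
\zeta=\re w_1+i\lambda_1\lambda_2\im w_1,\qquad
\eta=\lambda_1\re w_2+i\lambda_2\im w_2,\qquad
N=\sqrt{|\zeta|^2+|\eta|^2}.
\]
For $r<1$ our test map is
\begin{equation}\label{F}
F_{r,\sigma}=
\frac{\bigl(\zeta-\sqrt r\,N,\ \sqrt\e\,\eta\bigr)}{N-\sqrt r\,\zeta}.
\end{equation}
It is the composition of the diffeomorphism $w\mapsto(\zeta,\eta)/N$ of
$S^3$ with an automorphism of the unit ball. In particular,
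$|F_{r,\sigma}|=1$.

We tie $\sigma$ to $r$ by the condition
\begin{equation}\label{match}
\frac{A(1-\nu)}{B(1+\nu)}=a^2,
\end{equation}
which can be written as
\[
\artanh\bigl(\sigma(1+r)\bigr)+\artanh(\sigma\e)
-\artanh\bigl(\sigma(1+r)\e\bigr)=\log a .
\]
For each $r\in[0,1]$ the left side has positive derivative in $\sigma$ and
increases from $0$ to $\infty$ on $(0,1/(1+r))$. So \eqref{match} has a
unique solution $\sigma(r)$, which is continuous on $[0,1]$. Write
$F_r=F_{r,\sigma(r)}$.

\begin{prop}\label{balance}
There are $r\in[0,1)$ and $U\in SU(2)$ such that
$\int (F_r\circ U)\,u^4=0$.
\end{prop}

\begin{proof}
Denote the integral by $\Phi(r,U)$, and suppose that the continuous map
$\Phi$ has no zero. Since $F_0$ is the identity,
$\Phi(0,U)=U\Phi(0,\mathrm{Id})$. Thus $\Phi(0,\cdot)$ is a diffeomorphism
onto a sphere centered at $0$, and it is not null-homotopic in
$\C^2\setminus\{0\}$.

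As $r\to1$, the numbers $\lambda_1,\lambda_2$ have finite positive limits.
Hence $F_r\to(-1,0)$ uniformly outside every neighborhood of $(1,0)$.
Since $\int u^4=1$, it follows that $\Phi(r,U)\to(-1,0)$ uniformly in $U$.
So $\Phi(r,\cdot)$ is null-homotopic for $r$ close to $1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main} continued: reduction to a
quadratic inequality}\label{reduction}
The following estimate is proved in Section \ref{estimate}.

\begin{prop}\label{quadratic}
Let $0<r<1$, $0<\sigma<1/(1+r)$ and $F=F_{r,\sigma}$. Then every nonzero
$u\in\FS$ satisfies
\begin{equation}\label{Q}
AI_X[u]+BI_Y[u]>\int\mathcal U\,u^2,\qquad
\mathcal U=\frac{A|XF|^2}{2(1+\nu)}+\frac{B|YF|^2}{2(1-\nu)} .
\end{equation}
\end{prop}

Let us see how it implies the theorem. The functionals $I_X$ and $I_Y$ are
$SU(2)$-invariant. By Proposition \ref{balance} we may therefore assume
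that the minimizer in \eqref{sign} satisfies $\int F_ru^4=0$ for some
$r\in[0,1)$.

If $r=0$, then $|XF_r|=|YF_r|=1$, and Proposition \ref{second} gives
$Xu=Yu=0$. Then $I_X[u]=I_Y[u]>0$, which contradicts \eqref{sign} because
$a>1$.

If $r>0$, then by \eqref{match} the pair $\bigl(A/(1+\nu),B/(1-\nu)\bigr)$
is a positive multiple of $(a,a^{-1})$. Propositions \ref{quadratic} and
\ref{second} yield
\begin{multline*}
(1+\nu)aI_X[u]+(1-\nu)a^{-1}I_Y[u]\\
>\frac12\int\bigl(a|XF_r|^2+a^{-1}|YF_r|^2\bigr)u^2
\ge aI_X[u]+a^{-1}I_Y[u].
\end{multline*}
As $\nu>0$, this again contradicts \eqref{sign}. Theorem \ref{main}
follows.

\begin{proof}[Proof of Corollary \ref{product}]
For $u\ne0$ take $a=(I_Y[u]/I_X[u])^{1/2}$, so that
$E_a[u]=2(I_X[u]I_Y[u])^{1/2}$. Theorem \ref{main} and Proposition
\ref{JL} give $E_a[u]\ge\|u\|_4^2$, and equality forces $a=1$ and
\eqref{bubble}. Conversely, for the functions \eqref{bubble} we have
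$\|u\|_4^2\le2(I_X[u]I_Y[u])^{1/2}\le E_1[u]=\|u\|_4^2$.
\end{proof}

\subsection{Lower bound for the quadratic functional}\label{estimate}
We now prove Proposition \ref{quadratic}. Introduce the functions
\[
z=x+iy=\frac{\sqrt r\,\zeta}{N},\quad
v=v_1+iv_2=\frac{\sqrt r\,\eta}{N},\quad
\alpha=1+\sigma v^2,\quad \beta=\sigma(1-z^2),
\]
and the abbreviations
\[
n=|z|^2,\quad q=|v|^2,\quad D=1-n,\quad M=|1-z|^2,\quad P=|1+z|^2 .
\]
The functions $\alpha$, $D$ and $M$ do not vanish, and
\begin{equation}\label{elem}
n+q=r,\quad D=q+\e,\quad 2(1-x)=M+D,\quad MP=D^2+4y^2 .
\end{equation}
Let $\partial=\frac12(\sqrt A\,X-i\sqrt B\,Y)$, and let $\bar\partial$ be
the conjugate vector field. From $Xw=(-\bar w_2,\bar w_1)$ and $Yw=iXw$ we
get
\begin{align*}
\sqrt A\,X\zeta&=-(1+\sigma)\bar\eta-\sigma r\eta,&
\sqrt B\,Y\zeta&=-i\bigl((1-\sigma)\bar\eta+\sigma r\eta\bigr),\\
\sqrt A\,X\eta&=(1+\sigma)\bar\zeta-\sigma r\zeta,&
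\sqrt B\,Y\eta&=i\bigl((1-\sigma)\bar\zeta+\sigma r\zeta\bigr).
\end{align*}
Hence $\partial\zeta=-\bar\eta-\sigma r\eta$,
$\partial\bar\zeta=-\sigma\eta$, $\partial\eta=\bar\zeta$ and
$\partial\bar\eta=\sigma\zeta-\sigma r\bar\zeta$. It follows that
$\partial\log N=-\sigma\bar zv$ and
\begin{equation}\label{table}
\partial z=-\bar v\alpha,\qquad \partial v=\bar z\alpha,\qquad
\partial\bar z=-v\bar\beta,\qquad \partial\bar v=z\bar\beta .
\end{equation}

\medskip\noindent\emph{Step 1: the potential $\mathcal U$.}
In the new variables $F=(z-r,\sqrt\e\,v)/(\sqrt r\,(1-z))$. By
\eqref{table},
\[
\partial F=\alpha\Psi,\qquad \bar\partial F=\beta\Psi,\qquad
\Psi=\frac{\bigl(-\e\bar v,\ \sqrt\e\,(\bar z-r)\bigr)}{\sqrt r\,(1-z)^2}.
\]
Since $\e q+|z-r|^2=rM$, we have $|\Psi|^2=\e/M$. Thus
$A|XF|^2=\e|\alpha+\beta|^2/M$ and $B|YF|^2=\e|\alpha-\beta|^2/M$, so that
\begin{equation}\label{U}
\mathcal U=\frac{\e}{M}\bigl(|\alpha|^2+|\beta|^2\bigr)
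-\frac{\sigma^2\e^2}{M}S,\qquad
S=\frac{1+r}{2\sigma}\Bigl(\frac{|\alpha+\beta|^2}{1+\nu}
-\frac{|\alpha-\beta|^2}{1-\nu}\Bigr).
\end{equation}

To estimate $S$, write $\bar zv=\xi_1+i\xi_2$ and $s_j=v_j^2+y^2$. Since
$\xi_1=xv_1+yv_2$ and $\xi_2=xv_2-yv_1$, the Cauchy--Schwarz inequality
gives $\xi_j^2\le rs_j$. We have
\begin{align*}
|\alpha+\beta|^2&=(1+\sigma\e)^2+4\sigma(1+\sigma)s_1-4\sigma^2\xi_1^2,\\
|\alpha-\beta|^2&=(1-\sigma\e)^2-4\sigma(1-\sigma)s_2-4\sigma^2\xi_2^2 .
\end{align*}
With $\tau=\sigma(1+r)\in(0,1)$, so that $\nu=\tau\e$, this gives
\[
S=\e^2\,\frac{1+r-\tau^2\e}{1-\tau^2\e^2}
+2\,\frac{(1+r+\tau)s_1-\tau\xi_1^2}{1+\tau\e}
+2\,\frac{(1+r-\tau)s_2+\tau\xi_2^2}{1-\tau\e}.
\]
The first term is at least $\e^2$. The second is at least $2s_1+\xi_1^2$:
it suffices to check this when $\xi_1^2=rs_1$, where it reduces to
$r\ge r\tau\e$. The third is at least $2s_2+2\xi_2^2$, because
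$1+r-\tau=(1-\tau\e)+r(1-\tau)$. Using $\xi_1^2+\xi_2^2=nq$ and
\eqref{elem}, we obtain
\begin{equation}\label{S}
S\ge\e^2+2q+4y^2+nq=MP+q(2n+r).
\end{equation}

\medskip\noindent\emph{Step 2: completing a square.}
The left side of \eqref{Q} equals
$\int\bigl(4|\bar\partial u|^2+\frac{A+B}2u^2\bigr)$. Let $\Omega$ be a
smooth complex function. Expanding $\int|\bar\partial u-\Omega u|^2\ge0$
and integrating by parts, as in the classical proof of Hardy's inequality,
we find
\begin{equation}\label{hardy}
AI_X[u]+BI_Y[u]\ge\int V(\Omega)u^2,\qquad
V(\Omega)=\frac{A+B}2-4\re\partial\Omega-4|\Omega|^2 .
\end{equation}
The set $\{q=0\}$ is a circle. It is therefore enough to find $\Omega$
with $V(\Omega)>\mathcal U$ on $\{q>0\}$.

Define the constants
\[
\gamma=1+\min\{1/r,2\},\qquad g=4.1\e-(2+\gamma)\e^2,\qquad
p=1.6\e-\gamma\e^2,
\]
and the functions
\[
H=(1+z)(2.9\bar z-0.5z-0.5)+\frac{g}{1-z}-p,\qquad \Theta=(1-z)H .
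\]
We take $\Omega=\Omega_0+\Omega_1$, where
\[
\Omega_0=\sigma z\bar v-\frac{v\bar\alpha}{2(1-\bar z)},\qquad
\Omega_1=-\frac{\sigma^2v\,\Theta}{4\alpha}.
\]

By \eqref{table},
\[
\partial(z\bar v)=-\bar v^2\alpha+z^2\bar\beta,\qquad
\partial\frac{v\bar\alpha}{1-\bar z}
=\frac{\bar\alpha(\bar z-\sigma v^2)}{1-\bar z}+2\sigma^2q(z+n).
\]
Also
\[
4|\Omega_0|^2=4\sigma^2nq
-4\sigma\re\frac{\bar zv^2\bar\alpha}{1-\bar z}+\frac{q|\alpha|^2}{M}.
\]
Therefore
\[
V(\Omega_0)=1+\sigma^2(1-r^2)
+2\re\frac{\bar\alpha(\bar z+\sigma v^2)}{1-\bar z}-\frac{q|\alpha|^2}{M}
+4\sigma^2(n^2-x^2+y^2+qx).
\]
Now use $\bar z+\sigma v^2=\alpha-(1-\bar z)$, $2(1-x)-q=M+\e$,
$|\alpha-1|=\sigma q$ and $|\beta|^2=\sigma^2MP$. The result is
\begin{equation}\label{V0}
V(\Omega_0)=\frac\e M\bigl(|\alpha|^2+|\beta|^2\bigr)+\sigma^2T_0,
\end{equation}
where
\begin{align*}
T_0&=1-r^2+q^2+4(n^2-x^2+y^2+qx)-\e P\\
&=4y^2(1+n)-D(2x+4x^2)+q(1+6x-n).
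\end{align*}

For the correction $\Omega_1$, formula \eqref{table} gives
\[
(\partial+2\bar\Omega_0)\frac{v(1-z)}{\alpha}=\bar z(1-z),\qquad
\partial H=-\bar v\alpha H_z-v\bar\beta H_{\bar z},
\]
and $H_{\bar z}=2.9(1+z)$. Hence
\begin{equation}\label{V1}
V(\Omega)=V(\Omega_0)+\sigma^2(T_1-\Lambda),
\end{equation}
where
\[
T_1=\re\bigl[(1-z)(\bar zH-qH_z)\bigr],\qquad
\Lambda=2.9MP\re\frac{\sigma v^2}{\alpha}
+\frac{\sigma^2q|\Theta|^2}{4|\alpha|^2}.
\]
By \eqref{U}, \eqref{V0} and \eqref{V1}, it remains to show that
\begin{equation}\label{goal}
T:=T_0+T_1+\frac{\e^2S}{M}>\Lambda\qquad\text{when }q>0 .
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound for $T$.}
The function $H$ is the combination of $(1+z)\bar z$, $(1+z)^2$, $1/(1-z)$
and $1$ with coefficients $2.9$, $-0.5$, $g$ and $-p$. The values of $T_1$
on these four functions are, in the same order,
\begin{gather*}
x^2D-y^2(1+n)-q(x-n),\qquad
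(x+x^2)D+y^2(1+n)-2q(1-x^2+y^2),\\
x-q(1-x)/M,\qquad x-n .
\end{gather*}
Adding, and using $D=q+\e$, we get
\[
T_0+T_1=y^2(2.2-n+1.3q)+q\Bigl(2+0.6x-0.7x^2-g\frac{1-x}M\Bigr)
-\e^2(2x+\gamma n).
\]
Since $(\gamma-1)r\le1$, we have
$P-2x-\gamma n=1-(\gamma-1)n\ge(\gamma-1)q$. Moreover $2n+r=3-\e-2D$. So
\eqref{elem} and \eqref{S} give
\begin{multline*}
T\ge y^2(2.2-n+1.3q)\\
+q\Bigl(2+0.6x-0.7x^2+(\gamma-1)\e^2-\frac g2
+\frac{\e^2(3-\e)-\frac12(g+4\e^2)D}{M}\Bigr).
\end{multline*}
We check in the Appendix that
\begin{equation}\label{A1}
(g+4\e^2)^2\le6\e^2(3-\e).
\end{equation}
Thus the last fraction is at least $-\frac38D^2/M$. Since $D\le1-x^2$ and
$M\ge(1-x)^2$, it is at least $-\frac38(1+x)^2$. Finally,
$0.6x-0.7x^2-\frac38(1+x)^2\ge-0.45-1.15x^2$. We conclude that
\begin{equation}\label{T}
T\ge y^2(2.2-n+1.3q)+q(W-1.15x^2),\quad W=1.55-2.05\e+1.5\gamma\e^2 .
\end{equation}

\medskip\noindent\emph{Step 4: an upper bound for $\Lambda$.}
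Put $\mu=1+r+q=1+n+2q$. In the Appendix we prove that, for $q>0$,
\begin{gather}
q|\Theta|^2\le5.8MP(1+n)\mu,\label{A2}\\
y^2(2.2-n+1.3q)+q(W-1.15x^2)>\frac{2.9qMP}{\mu}
+\frac{q|\Theta|^2}{4\mu^2}.\label{A3}
\end{gather}
These inequalities involve only $z$ and $r$. Since $|\alpha-1|=\sigma q$,
we can write
\[
\Lambda=1.45MP-\frac{5.8MP(1-\sigma^2q^2)-\sigma^2q|\Theta|^2}{4|\alpha|^2}.
\]
The numerator is nonnegative by \eqref{A2}, because
$\sigma^{-2}-q^2>(1+r)^2-q^2=(1+n)\mu$. Hence, for fixed $z$ and $q$, the
quantity $\Lambda$ is largest when $|\alpha|$ is largest, that is, when
$v^2=q$. As $\sigma/(1+\sigma q)<1/\mu$, we obtain
\[
\Lambda\le\frac{2.9qMP}{\mu}+\frac{q|\Theta|^2}{4\mu^2}.
\]
Together with \eqref{T} and \eqref{A3}, this proves \eqref{goal}, and with
it Proposition \ref{quadratic}.\qed

\section{Appendix. Verification of \eqref{A1}, \eqref{A2} and \eqref{A3}}
Throughout, $\e,q>0$, $n=x^2+y^2$ and $n+q+\e=1$. We put
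$\delta=2\e-\frac12$. Recall that $\gamma=1+1/r\le3$ for $\e\le\frac12$,
and that $\gamma=3$ for $\e\ge\frac12$.

\medskip\noindent\emph{Inequalities in $\e$.}
We have $g+4\e^2=\e(4.1-(\gamma-2)\e)>0$. If $\e\le\frac12$, then
$\gamma-2\ge\e$ and
\[
18-6\e-(4.1-\e^2)^2\ge1.19-6\e+7.95\e^2>0 .
\]
If $\e\ge\frac12$, then $18-6\e-(4.1-\e)^2=1.19+2.2\e-\e^2>0$. This proves
\eqref{A1}.

Next,
\begin{equation}\label{B1}
\e\bigl((4-\gamma\e)^2+4\bigr)\le5.76 .
\end{equation}
Indeed, for $\e\le\frac12$ the inequality $1/r\ge4\e$ gives
$0<4-\gamma\e\le5r$, so the left side is at most
$25\e r^2+2\le\frac{100}{27}+2$. For $\e\ge\frac12$ it equals
$9\e^3-24\e^2+20\e$, whose maximum on $[\frac12,1]$ is $\frac{16}3$,
attained at $\e=\frac23$.

We also have $(3-\gamma)\e^2\le0.06$. For $\e\le\frac12$ this follows from
\[
0.06r-\e^2(1-2\e)=(\e-0.36)^2(2\e+0.44)+0.002976-0.0024\e>0 .
\]
Hence $W\ge W_0:=1.46-2.05\e+4.5\e^2$. The minimum of $W_0$ exceeds $1.2$,
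and
\[
6(3-2\e)W_0-17.4-\delta^2
=6(3\e-1.1)^2(1.1-\e)+(0.644-1.6\e+2.6\e^2)>0 .
\]
Therefore
\begin{equation}\label{B2}
W\ge1.2,\qquad (3-2\e)W>2.9+\frac{\delta^2}6 .
\end{equation}

\medskip\noindent\emph{A bound for $\Theta$.}
Expanding $\Theta=(1-z^2)(2.9\bar z-0.5z-0.5)+g-p+pz$, we find
\[
\Theta=\Theta_0+y^2\ell-iyK,\qquad \Theta_0=q(\delta+2.4x)+\e xh,
\]
where
\[
h=4-\gamma\e+2x,\qquad \ell=2\e-1-2x,\qquad K=3.4(1+n)-2x^2-x-p .
\]
By the Cauchy--Schwarz inequality and \eqref{B1}, $\e h^2\le5.76(1+n)$.
Since $D=q+\e$ and $3q\le\mu$, it follows that
\begin{align*}
\Theta_0^2&\le D\bigl(q(\delta+2.4x)^2+\e x^2h^2\bigr)\\
&\le D\bigl(2q\delta^2+5.76(2q+1+n)x^2\bigr)
\le\mu D\Bigl(\frac23\delta^2+5.76x^2\Bigr).
\end{align*}

We have $|\ell|\le3$ and $x\ell\le\frac18$. From
$2|x|\le2\sqrt r\le2-\e$ we get $0\le h\le6$. From $q\le rD$ and
$r|\delta|\le\frac12$ we get $q|\delta|\le D/2$. Also
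$|y\ell|\le|y|+2|xy|\le2\sqrt n$. These bounds give
\[
2\Theta_0\ell+y^2\ell^2
=2q\delta\ell+2x\ell(2.4q+\e h)+y^2\ell^2\le3D+1.5D+4n\le4.5 .
\]

Since $p\le0.32$ and $-2x^2-x\le\frac18$, we have
$0\le K\le3.525+3.4n-p$. Moreover
$-p\le3\e^2-1.6\e\le\max\{0,\,2.8\e-1.4\}$ and $\e\le1-n$. So
$K\le4.925+0.6n$ for $n\le\frac12$, and $K\le3.525+3.4n$ for $n>\frac12$.
Using convexity and checking the endpoints of the two intervals, we obtain
\[
K^2+4.5\le G:=
\begin{cases}
29+6n,& n\le\frac12,\\
12+41n,& n>\frac12 .
\end{cases}
\]
Altogether,
\begin{equation}\label{B3}
|\Theta|^2\le\mu D\Bigl(\frac23\delta^2+5.76x^2\Bigr)+Gy^2 .
\end{equation}

\medskip\noindent\emph{Proof of \eqref{A2}.}
We have $q\le D$, $\frac23\delta^2+5.76x^2\le5.8(1+n)$ and
$qG\le\frac{53}3\mu\le23.2\mu$. Thus \eqref{B3} gives
$q|\Theta|^2\le5.8(D^2+4y^2)(1+n)\mu$, which is \eqref{A2}.

\medskip\noindent\emph{Proof of \eqref{A3}.}
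Write $W-1.2n=WD+(W-1.2)n$. Since $\mu=3-2\e-n\ge D$, \eqref{B2} implies
\[
\frac\mu D(W-1.2n)\ge W\mu+(W-1.2)n=(3-2\e)W-1.2n
>2.9D+1.7n+\frac{\delta^2}6 .
\]
Consequently
\[
W-1.15x^2-\frac D\mu\Bigl(2.9D+\frac{\delta^2}6+1.44x^2\Bigr)
>y^2\Bigl(1.2+\frac{1.7D}\mu\Bigr).
\]
By this inequality, \eqref{B3} and $MP=D^2+4y^2$, the left side of
\eqref{A3} minus its right side is strictly larger than
\[
y^2\Bigl(2.2-n+2.5q-\frac{q(9.9+1.7n)}{\mu}-\frac{qG}{4\mu^2}\Bigr)
=\frac{qy^2}{\mu^2}\Bigl(\Gamma-\frac G4\Bigr),
\]
where, substituting $\mu=1+n+2q$,
\[
\Gamma=\frac{(2.2-n)(1+n)^2}{q}+10q^2+(2.6n-1)q+(1+n)(1.4-3.2n).
\]
It remains to check that $\Gamma\ge G/4$. In both cases below we use
$10q^2\ge10q-2.5$ and the inequality of arithmetic and geometric means.

If $n\le\frac12$, then $(2.2-n)(1+n)^2\ge2.2+3n$ and
$(1+n)(1.4-3.2n)\ge1.4-3.4n$. Hence
\[
\Gamma\ge\Bigl(\frac{2.2}q+9q-1.1\Bigr)+n\Bigl(\frac3q+2.6q-3.4\Bigr)
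\ge7.7+2n>\frac G4 .
\]

If $n>\frac12$, then $(2.2-n)(1+n)^2\ge3.8$, $2.6n-1>0$ and
$(1+n)(1.4-3.2n)\ge3-6.6n$. Since $n\le1-q$,
\[
\Gamma-\frac G4\ge\frac{3.8}q+10q^2-16.85n
\ge\frac{3.8}q+26.85q-19.35\ge20-19.35>0 .
\]
This proves \eqref{A3}.
\end{document}
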